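\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Fermi acceleration in quasi-periodic bouncing ball models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ball bounces elastically between a fixed wall and a wall that moves quasi-periodically. For Diophantine frequencies its speed stays bounded. We prove that for Liouville frequencies a generic $C^\infty$ wall has motions whose speed tends to infinity. The same holds for a generic real-analytic wall under a stronger, but still generic, condition on the frequencies. The amplitude of the wall can be arbitrarily small. With two frequencies the answer is complete: all smooth walls are stable if and only if the frequency ratio is Diophantine. We also obtain diffusive motions for a ball falling on an arbitrarily small analytic racket.
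\end{abstract}
\maketitle

\section{Introduction}

Two elementary models are used to test whether a moving wall can accelerate a particle without bound. In the Fermi--Ulam model \cite{ulam}, a ball travels freely between a fixed wall and a wall at position $f(t)$. In the falling ball model, the fixed wall is replaced by gravity. See \cite{dolgo} for a survey.

For periodic $f$ the problem is governed by invariant curves. A smooth Fermi--Ulam wall has such curves at all high energies, so every motion is bounded \cite{LL,pust}. Acceleration has been obtained by giving up smoothness \cite{zh98,DD} or by allowing general non-periodic walls \cite{KO11}. For the falling ball, Mar\`o \cite{maro20} used converse KAM theory to give a condition on $\ddot f$ that produces \emph{diffusive} motions, along which the velocity varies by an arbitrarily large amount. See also \cite{maro14}, and \cite{LM} for an application of the same criterion to the Fermi--Ulam map. In these two papers on converse KAM theory the curves are broken by a sufficiently negative value of $\ddot f$.

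Suppose now that $f(t)=F(\theta+\omega t)$, with $F$ a smooth function on a torus. Zharnitsky \cite{zh00} proved that the Fermi--Ulam speed is still bounded when $F$ is analytic and $\omega$ is Diophantine. Kunze and Ortega \cite{KO20} dropped the Diophantine condition and proved that, for almost every $\theta$, the motions whose speed tends to infinity form a null set; see also \cite{schl}. To our knowledge it was not known whether such motions exist for any smooth $F$. Boundedness does survive for some Liouville frequencies in related analytic problems \cite{WY}.

We show that these motions exist, and that they do so for generic $F$ and every $\theta$. For two frequencies and $C^\infty$ walls, the Diophantine condition turns out to be necessary as well as sufficient for stability. The proof also applies to quasi-periodic standard maps, and through them it gives the diffusive motions of \cite{maro20} for arbitrarily small analytic quasi-periodic rackets.

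The idea is the following. A Liouville wall looks, for a very long time, like a periodic wall depending on a slow parameter. A small slow modulation forces the bouncing frequency, at any fixed value of the adiabatic invariant, to meet a resonance. We arrange that each of these resonances carries a Peierls barrier for every value of the slow parameter. No normal form is available, because the wall that we perturb is arbitrary. Moreover, to reach every Liouville frequency, all estimates must be polynomial in the period.

Several ingredients have well-known origins. Slow passage through resonances is Chirikov's mechanism of modulational diffusion \cite{chirikov}. The crossing arguments belong to Aubry--Mather theory \cite{bangert}. Creating a barrier by two perturbations at different scales is an idea of Mather \cite{mather88}; see \cite{forni} for the analytic case. Lemma \ref{lem:random} is a quantitative relative of the genericity argument in \cite{BC}. Changing the cohomology class at places that minimizers avoid goes back to \cite{mather91}; see also \cite{bernard}.

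Section \ref{sec:statement} states the results. Section \ref{sec:chains} introduces forbidden times, which are our substitute for the absence of invariant curves. Section \ref{sec:periodic} contains the estimates for periodic forcing, and Section \ref{sec:appl} applies them to quasi-periodic forcing. The theorems are proved in Section \ref{sec:orbits}, and Section \ref{sec:concl} lists what remains open.

\section{Statement of the problem and main results}\label{sec:statement}

Let $\TT=\RR/\ZZ$ and $d\ge2$, and let $\omega\in\RR^d$ have rationally independent components. Given $F:\TT^d\to\RR$ and a phase $\theta\in\TT^d$, put $f(t)=F(\theta+\omega t)$.

In the Fermi--Ulam model $F>0$, and the walls are at $0$ and $f(t)$. Let $t_n$ be the times of impact with the moving wall, and let $v_n$ be the speed between $t_n$ and $t_{n+1}$. The motions with $v_n>\sup|\dot f|$ are exactly the solutions, satisfying this inequality, of
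\begin{equation}\tag{U}
v_n=\frac{f(t_n)+f(t_{n+1})}{t_{n+1}-t_n},\qquad v_n=v_{n-1}-2\dot f(t_n).
\end{equation}
We treat at the same time the quasi-periodic standard map
\begin{equation}\tag{S}
v_n=t_{n+1}-t_n,\qquad v_n=v_{n-1}+\dot f(t_n).
\end{equation}
A motion is \emph{escaping} if $v_n\to\infty$, and \emph{oscillatory} if $\liminf v_n<\limsup v_n=\infty$.

Consider sequences of real numbers $T_j\to\infty$ and primitive vectors $p_j\in\ZZ^d$, and put $\nu_j=|\omega-p_j/T_j|$. We call $\omega$ \emph{Liouville} if one can achieve $\nu_j\le T_j^{-j}$, and \emph{strongly Liouville} if one can achieve $1/\nu_j\ge\exp\exp\exp(T_j^2)$. Both conditions hold on residual subsets of $\RR^d$. For $d=2$, $\omega$ is Liouville exactly when $\omega_2/\omega_1$ is not Diophantine.

For $\rho>0$, let $\mathcal A_\rho$ be the Banach space of real functions on $\TT^d$ with a bounded holomorphic extension to $|\mathrm{Im}\,\theta|<\rho$. Our hypothesis is:
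\begin{itemize}
\item[(H)] either $\cX=C^\infty(\TT^d)$ and $\omega$ is Liouville, or $\cX=\mathcal A_\rho$ and $\omega$ is strongly Liouville.
\end{itemize}

\begin{theorem}\label{th:main}
Assume \textup{(H)}. For every $F$ in a residual subset of $\{F\in\cX:F>0\}$, and for every phase, the Fermi--Ulam model has escaping motions and oscillatory motions. The same holds for \textup{(S)}, for $F$ in a residual subset of $\cX$.
\end{theorem}

In particular, $F$ can be analytic and arbitrarily close to a constant.

\begin{theorem}\label{th:iff}
Let $d=2$. All motions of the Fermi--Ulam model have bounded speed, for every positive $F\in C^\infty(\TT^2)$ and every phase, if and only if $\omega_2/\omega_1$ is Diophantine.
\end{theorem}

The new part is the necessity. The sufficiency is the smooth version of \cite{zh00}.

Finally, let a ball fall under gravity $g$ on a racket at height $f(t)$, and let $w_n$ be its velocity after the $n$-th bounce.

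\begin{theorem}\label{th:tennis}
Assume \textup{(H)}. For every $F$ in a residual subset of $\cX$, every phase and every $A>0$, the falling ball has a motion with $\sup w_n-\inf w_n>A$.
\end{theorem}

\section{Minimal chains and forbidden times}\label{sec:chains}

Systems (U) and (S) are the equations $h_2(t_{n-1},t_n)+h_1(t_n,t_{n+1})=0$ for the generating functions
\[
h(t,s)=\frac{(f(t)+f(s))^2}{2(s-t)}\quad\text{(U)},\qquad
h(t,s)=\tfrac12(s-t)^2+f(t)\quad\text{(S)}.
\]
Subscripts on $h$ denote partial derivatives.

Fix $\lambda\ge2$. A $C^1$ function $f$ is \emph{admissible} if $|f|<\lambda$, $|\dot f|<\lambda$ and, in case (U), $f>1/\lambda$. Put $b=\lambda^{-2}$ in case (U) and $b=\infty$ in case (S). A \emph{flight} is a pair $(t,s)$ of \emph{length} $s-t\in(0,b]$. In case (U) its speed $v=(f(t)+f(s))/(s-t)$ is at least $2\lambda$, and
\begin{gather*}
h_1=v\big(\tfrac v2+\dot f(t)\big)>0,\qquad h_2=-v\big(\tfrac v2-\dot f(s)\big)<0,\\
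h_{12}=-\frac{(v+\dot f(t))(v-\dot f(s))}{s-t}.
\end{gather*}
So $h_{12}<0$ on flights in both cases.

A \emph{chain} is a finite sequence $x=(x_j)$ whose consecutive terms form flights. Its \emph{action} is $\sum h(x_j,x_{j+1})$. Its \emph{cost} at level $J$ is $\sum\big(h(x_j,x_{j+1})-J\big)$. A chain is \emph{$\delta$-minimal} if its cost exceeds by at most $\delta$ the infimum over all chains with the same endpoints and any number of flights. Subchains inherit this property.

The \emph{levels} are the numbers $J\ge J_*$ in case (U) and $J\le-J_*$ in case (S), where $J_*$ is large in terms of $\lambda$. Put $\ell(J)=1/J$ in case (U) and $\ell(J)=|J|^{1/2}$ in case (S). Let $\mu=16\lambda^2$. We take $J_*$ so large that $4\mu\ell(J)\le b$.

\begin{lemma}\label{lem:flights}
Suppose that a chain has at least two flights, and that its cost cannot be lowered by more than $1$ by inserting or deleting one interior point. Then all its flights have length in $[\ell(J)/\mu,\mu\ell(J)]$.
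\end{lemma}

\begin{proof}
Consider a flight of length $\Delta$.

In case (U), inserting its midpoint changes the cost by at most $8\lambda^2/\Delta-J$. Hence $\Delta\le16\lambda^2/J$. Now delete one of its ends. Since $h_1>0>h_2$, the merged flight has smaller action than the neighbour it replaces. So the cost changes by at most $J-2\lambda^{-2}/\Delta$, and $\Delta\ge\lambda^{-2}/J$.

In case (S), if $\Delta>\ell=\ell(J)$, insert a point at distance $\ell$ from either end. The cost changes by at most $|J|+\lambda-\ell(\Delta-\ell)$, so $\Delta\le3\ell$. Merging the flight with a neighbour of length $\Delta'$ changes the cost by at most $\Delta\Delta'-|J|+\lambda$, so $\Delta\ge\ell/6$.
\end{proof}

We shall also use variable levels, with cost $\sum\big(h(x_j,x_{j+1})-J(x_j)\big)$. The proof above is local. It applies to a flight whenever $|J(t)-J|\le1$ within distance $1+3\mu\ell(J)$ of one of its ends.

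Let $0<\delta\le1$. We say that a time $\tau$ is \emph{$(\delta,\Lambda)$-forbidden} for $(f,J)$ if it lies on no $\delta$-minimal chain that starts before $\tau-\Lambda$ and ends after $\tau+\Lambda$. The property persists when $\delta$ is decreased or $\Lambda$ is increased. We always take $\Lambda\ge10(1+\mu\ell(J))$.

\begin{lemma}\label{lem:stable}
For each compact set of levels there is $c>0$ with the following property. Let $J$ be in this set, let $\tau$ be $(\delta,\Lambda)$-forbidden for $(f,J)$, and let $\tilde f$ be admissible. If
\[
|\tilde f(t)-f(t)|+|\tilde J(t)-J|\le c\,\delta/\Lambda\qquad\text{for }|t-\tau|\le2\Lambda,
\]
then $\tau$ is $(\delta/2,\Lambda)$-forbidden for $(\tilde f,\tilde J)$.
\end{lemma}

\begin{proof}
Suppose not, and take the shortest subchain of an offending chain that still starts before $\tau-\Lambda$ and ends after $\tau+\Lambda$. Take also a minimal chain for $(f,J)$ with the same endpoints. By Lemma \ref{lem:flights}, both have $O(\Lambda)$ flights, with lengths in a fixed compact range. For small $c$, the cost of each changes by at most $\delta/4$ between the two problems. So the subchain is $\delta$-minimal for $(f,J)$, a contradiction.
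\end{proof}

\section{Periodic twist maps and construction of barriers}\label{sec:periodic}

In this section $f$ is admissible and $T$-periodic, with $T$ large.

\subsection{Cycles and steps}
A \emph{cycle} of type $R=(M,N)$ is a chain $x_0<\dots<x_M=x_0+NT$. We extend it periodically and consider it modulo $T$. A \emph{system} is a finite union of cycles; types and actions add. Let $A(R)$ be the infimum of the actions of systems of type $R$. The \emph{barrier} $P_R(\tau)$ is the infimum over those that contain the point $\tau$, minus $A(R)$. A type is \emph{primitive} if $\gcd(M,N)=1$.

To \emph{switch} two flights $(t,s)$ and $(t',s')$ is to replace them by $(t,s')$ and $(t',s)$. The flights \emph{cross} if $(t-t')(s-s')\le0$. In that case the new lengths lie between the old ones and, since $h_{12}<0$, the action does not increase.

\begin{lemma}\label{lem:sort}
List the points of a system of type $(M,N)$ as a non-decreasing sequence with $y_{i+M}=y_i+T$. The flights $(y_i,y_{i+N})$ form a system of the same type, whose action is no larger. If $(M,N)=qr$ with $r$ primitive, it consists of $q$ cycles of type $r$.
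\end{lemma}

\begin{proof}
A flight never crosses its own translates. Switch strictly crossing flights, together with their translates, as long as possible. Each switch lowers the sum of the squared lengths. There are finitely many systems of this type on the given points, so the process stops. The final matching is monotone, so it is $y_i\mapsto y_{i+N'}$ for some $N'$. The total length gives $N'=N$.
\end{proof}

For primitive $R$, the resulting cycle $Z_j=y_{jN}$ is called \emph{ordered}, and the intervals $(y_i,y_{i+1})$ are its \emph{gaps}. If $r=(m,n)$ and $mN-nM=\pm1$, then
\begin{equation}\label{eq:adjacent}
Z_{j+m}-nT=y_{jN\pm1},\qquad \sum_{j=1}^{M}|Z_{j+m}-nT-Z_j|=T.
\end{equation}

The function $A$ is subadditive and, by Lemma \ref{lem:sort}, homogeneous. Hence $A(R)=NT\beta(\varrho)$, where $\varrho=M/(NT)$ is the \emph{density} of $R$ and $\beta$ extends to a convex function. The \emph{step} of $R$ is the compact interval $I(R)=\partial\beta(\varrho)$.

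Equally spaced points and the Cauchy--Schwarz inequality give
\[
2\lambda^{-2}\varrho^2\le\beta(\varrho)\le2\lambda^2\varrho^2\quad\text{(U)},\qquad
\Big|\beta(\varrho)-\frac1{2\varrho}\Big|\le\lambda\varrho\quad\text{(S)}.
\]
Let $\varrho$ be large in case (U) and small in case (S). By convexity, every $J\in\partial\beta(\varrho)$ is then a level, and $\ell(J)$ is comparable to $1/\varrho$ with constants depending only on $\lambda$.

So there is $J_0=J_0(\lambda)>J_*$ with the following property. For each compact interval $\cK$ of levels with $|J|\ge J_0$, there are $\varrho_-<\varrho_+$, independent of $f$ and $T$, such that:
\begin{itemize}
\item $\partial\beta([\varrho_-,\varrho_+])$ contains the $1$-neighbourhood of $\cK$;
\item $\partial\beta([\varrho_-/4,4\varrho_+])$ lies in a fixed compact set of levels.
\end{itemize}
Fix $\cK$. From now on, constants $c,C>0$ may depend on $\lambda$ and $\cK$, but never on $T$. A type is \emph{good} if its density lies in $[\varrho_-/4,4\varrho_+]$. A good type $(m,n)$ satisfies $T\le nT\le Cm$, $n\le m$ and $|A(m,n)|\le Cm$.

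Let $R$ be good, with density $\varrho$, and let $J\in I(R)$. Define the \emph{reduced cost} $\hat H$ of a chain or system by summing
\[
h(t,s)-J-(\beta(\varrho)-J\varrho)(s-t)
\]
over its flights. Then $\hat H\ge0$ on all cycles, and on systems of type $R$ it equals the action minus $A(R)$. Among chains with fixed endpoints it differs from the cost by a constant.

Lemma \ref{lem:flights} therefore applies to cycles of good type $R$ with action at most $A(R)+1$. Their flights have lengths in a fixed interval $[a,a']$, with $4a'\le b$. So do the flights of long $1$-minimal chains at the levels in $I(R)$. In particular, the infima below are attained, and $\min(P_R,1)$ is $C$-Lipschitz for primitive $R$. For flights with such lengths:
\begin{equation}\label{eq:switch}
\text{if }|t-t'|,|s-s'|\le\tfrac a2,\text{ a switch adds at most }C|t-t'|\,|s-s'|\text{ to the action.}
\end{equation}

\begin{lemma}\label{lem:split}
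Let $r=(m,n)$ and $R=(M,N)$ satisfy $|mN-nM|=1$. If $R+r$ is good and $M+m\ge CT$, then
\[
0\le A(R)+A(r)-A(R+r)\le CT^2(M+m)^{-2}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be an ordered minimal cycle of type $R+r$, and put $d_j=Z_{j+m}-nT-Z_j$. By \eqref{eq:adjacent}, $|d_j|+|d_{j+1}|\le2T/(M+m)$ for some $j$. Switch $(Z_j,Z_{j+1})$ with $(Z_{j+m}-nT,Z_{j+m+1}-nT)$. This splits $Z$ into cycles of types $r$ and $R$, and \eqref{eq:switch} gives the bound.
\end{proof}

Given $m_0\ge CT$, let $\cR$ be the set of primitive types $(m,n)$ with $m\le m_0$ and density in $[\varrho_-/2,2\varrho_+]$. It does not depend on $f$, and $|\cR|\le m_0^2$. The fractions $n/m$ form a segment of the Farey sequence, with spacing at most $1/m_0$. Hence the $1$-neighbourhood of $\cK$ lies between the lowest and the highest of the steps $I(r)$, $r\in\cR$.

\begin{lemma}\label{lem:steps}
Consecutive steps $I(r)$, $I(r')$ with $r,r'\in\cR$ are at distance at most $CT^2/m_0$.
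\end{lemma}

\begin{proof}
Let $r=(m,n)$ have smaller density than $r'=(m',n')$. Then $m'n-mn'=1$ and $m+m'>m_0$. The slope of $\beta$ between the densities of $r$ and $r'+qr$ is
\[
s_q=nA(r'+qr)-(n'+qn)A(r),
\]
and $s_q\to\max I(r)$ as $q\to\infty$. By Lemma \ref{lem:split},
\[
s_0-\max I(r)\le CT^2n\sum_{q\ge1}(m'+qm)^{-2}\le\frac{CT^2}{m+m'}.
\]
Exchanging the roles of $r$ and $r'$ gives the same bound for $\min I(r')-s_0$.
\end{proof}

\subsection{From barriers to forbidden times}
Fix $r=(m,n)\in\cR$ and $J\in I(r)$, with the corresponding reduced cost $\hat H$. Let $z$ be a minimal cycle of type $r$, so that $\hat H(z)=0$. Let $D(t,s)$ be the least reduced cost of a chain from $t$ to $s$. Following $z$, and adjusting the first and last flights, shows that $D(t,s)\le Cm$ when $s-t\ge C$.

\begin{lemma}\label{lem:D}
If $0<\kappa\le1$ and $s-t\ge Cm^4\kappa^{-2}$, then $|D(t,s+nT)-D(t,s)|\le\kappa$.
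\end{lemma}

\begin{proof}
Let $x$ be a minimal chain from $t$ to $s$. We first claim that, for positive integers $i$ and $q$,
\begin{equation}\label{eq:insert}
D(t,s+inT)\le D(t,s)+Cim/q\qquad\text{if }s-t\ge CTqm.
\end{equation}
If a flight of $x$ crosses a flight of some $z+lT$, $l\in\ZZ$, one switch inserts $i$ periods of $z$ into $x$ at no cost.

Otherwise all the numbers $x_j-z_j$ lie in one interval of length $T$. Then two of the first $CT$ numbers $x_{jqm}-jqnT$ differ by at most $a/2$. Moving the last point of the corresponding piece of $x$ closes it into a cycle of type $q'r$, with $q'\ge q$ and $\hat H\le Cm$. By Lemma \ref{lem:sort}, some point of $x$ lies on a cycle of type $r$ with $\hat H\le Cm/q$. Inserting $i$ copies of that cycle proves \eqref{eq:insert}.

Next let $S=\lceil CnT/\kappa\rceil$. Two of the points $x_0,\dots,x_S$ differ by $inT+e$, with $1\le i\le S$ and $|e|\le nT/S\le a/2$. The piece between them is almost a cycle, so it has $\hat H\ge-C|e|$. Removing it gives
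\[
D(t,s-inT)\le D(t,s)+\kappa/2.
\]
Put back $i-1$ periods by \eqref{eq:insert}, with $q=\lceil CSm/\kappa\rceil$. We get $D(t,s-nT)\le D(t,s)+\kappa$. Applied at $s+nT$, this is one of the two required inequalities. The other is \eqref{eq:insert}. All lengths required are at most $Cm^4\kappa^{-2}$.
\end{proof}

Choose $r^*=(m^*,n^*)$ with $0\le m^*<m$, $0<n^*\le n$ and $mn^*-nm^*=1$. For an integer $K\ge2$ put
\[
R^\pm=Kr\pm r^*.
\]
These types are primitive, and they are good because $T$ is large. The error $K^{-2}$ in the next lemma is essential: it is much smaller than the inverse of the length of these cycles.

\begin{lemma}\label{lem:key}
There is a constant $C_0$ such that, if $K\ge C_0$ and
\[
\min\{P_r(\tau),P_{R^+}(\tau),P_{R^-}(\tau)\}>C_0K^{-2},
\]
then $\tau$ is $(K^{-2},C_0m^4K^4)$-forbidden at every level $J\in I(r)$.
\end{lemma}

\begin{proof}
Suppose not. Let $x$ be an offending chain, going from $t$ to $s$, with $x_0=\tau$. By Lemma \ref{lem:D},
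\begin{equation}\label{eq:compete}
\hat H(x')\ge\hat H(x)-2K^{-2}\quad\text{for every chain $x'$ from $t$ to $s$ or to $s\pm nT$.}
\end{equation}
Put $\bar x_j=x_{j+m}-nT$. Suppose that $(x_j,x_{j+1})$ crosses $(\bar x_j,\bar x_{j+1})$ for some $-m\le j<0$. A switch then splits $x$ into a cycle of type $r$ through $\tau$ and a chain ending at $s-nT$. So $P_r(\tau)\le2K^{-2}$, contrary to the hypothesis.

Therefore $\bar x_j-x_j$ has a constant strict sign for $-m\le j\le0$. Suppose that it is positive. In the other case, use $R^-$ and reverse the inequalities between points.

Let $R=R^+-r=(M,N)$, and let $Z$ be an ordered minimal cycle of type $R$. Put $Z^0=Z$ and $Z^1_j=Z_{j+m}-nT$. By \eqref{eq:adjacent}, $Z^0\le Z^1$, and we can index and translate $Z$ so that $Z^0_0\le\tau\le Z^1_0$.

Call $j$ a \emph{link} with $Z^\epsilon$ if switching $(x_j,x_{j+1})$ with $(Z^\epsilon_j,Z^\epsilon_{j+1})$ adds at most $CK^{-2}$ to the action. Every crossing is a link. If $Z^0\le x\le Z^1$ on $\lfloor M/5\rfloor$ consecutive indices, then \eqref{eq:adjacent}, \eqref{eq:switch} and $T/M\le C/K$ give a link with $Z^0$ among them. So, starting from an index at which $Z^0\le x\le Z^1$ and moving in either direction, we meet a link within $M/4$ steps. Either it is a link with $Z^0$, or $x$ leaves the strip there through $Z^1$.

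Going backwards from $0$, we find in this way a link $i<0$ with some $Z^\epsilon$. We now choose a link $i'\ge0$ with some $Z^{\epsilon'}$ such that
\begin{equation}\label{eq:order}
j:=i+\epsilon m\ \le\ j':=i'+\epsilon'm\ <\ j+M.
\end{equation}
If $\epsilon=0$, go forwards from $0$. If $\epsilon=1$, then $x_i>Z^1_i$, and we put $i_1=\max(0,i+m)$. When $i+m\ge0$ we have
\[
x_{i+m}>x_i+nT>Z^1_i+nT=Z^0_{i+m}.
\]
So $x_{i_1}\ge Z^0_{i_1}$ in all cases. If $x_{i_1}>Z^1_{i_1}$, take a crossing with $Z^1$ in $[0,i_1)$. Otherwise go forwards from $i_1$, taking $i'=i_1$ only if $x$ leaves the strip at that step. For large $K$, \eqref{eq:order} holds in each case.

Perform the two switches. They exchange the pieces $x_{i+1},\dots,x_{i'}$ and $Z_{j+1},\dots,Z_{j'}$, up to translation. The result is a chain $x'$ from $t$ to $s+(\epsilon'-\epsilon)nT$, and a cycle $Z'$ through $\tau$ of type $R+(\epsilon-\epsilon')r$. They satisfy
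\begin{equation}\label{eq:surgery}
\hat H(x')+\hat H(Z')\le\hat H(x)+\hat H(Z)+CK^{-2}.
\end{equation}
This needs a comment when $j=j'$, since both switches then involve the same flight of $Z$. That happens only if $\epsilon=1$, $\epsilon'=0$, $i'=i+m$ and
\[
Z^1_i<x_i<\bar x_i,\qquad x_{i+1}<\bar x_{i+1}<Z^1_{i+1}.
\]
The first switch creates the flight $(x_i,Z^1_{i+1})$, which crosses $(\bar x_i,\bar x_{i+1})$. Switching these two gives \eqref{eq:surgery} again.

By \eqref{eq:compete} and \eqref{eq:surgery}, $\hat H(Z')\le\hat H(Z)+CK^{-2}$. Add $1-\epsilon+\epsilon'$ copies of $z$ to $Z'$. We obtain a system of type $R^+$ through $\tau$, with action at most $A(R)+A(r)+CK^{-2}$. Lemma \ref{lem:split} now gives $P_{R^+}(\tau)\le CK^{-2}$, a contradiction for large $C_0$.
\end{proof}

\subsection{Barriers along a whole family}
Let $f_\phi$, $\phi\in[0,1]$, be $T$-periodic functions with $|f_\phi-f_{\phi'}|\le CT|\phi-\phi'|$. For an integer $Q\ge T$, consider the grid $\tau_i=iT/Q$ and the perturbations
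\[
u_\alpha(t)=\sum_{i=1}^Q\alpha_i\psi(t-\tau_i),\qquad \psi(t)=\cos^{2Q^3}(\pi t/T),\qquad\alpha\in[0,\varepsilon]^Q,
\]
with $\varepsilon\le1$. We have $|\psi|,|\dot\psi|\le e^{-Q}$ at distance at least $T/Q$ from $T\ZZ$. Assume that all the functions $f_\phi+u_\alpha$ are admissible. A grid point is \emph{inner} to a gap if it lies in the gap, at distance at least $T/Q$ from both ends.

\begin{lemma}\label{lem:random}
Let $\cS$ be a set of good primitive types $(M,N)$ with $M\le M_0$, where $M_0\ge(|\cS|Q/\varepsilon)^{15}$. There is $\alpha$ such that the following holds for every $f_\phi+u_\alpha$ and every $R\in\cS$. Each gap of each ordered minimal cycle of type $R$ has at most five inner grid points with $P_R\le M_0^{-3/2}$.
\end{lemma}

\begin{proof}
Put $\delta=M_0^{-3/2}$ and choose $\alpha$ uniformly at random in $([0,\varepsilon]\cap\delta\ZZ)^Q$. Fix $R$ and six grid points, which we relabel $\tau_1,\dots,\tau_6$. Freeze the other coordinates, so that now $\alpha\in[0,\varepsilon]^6$.

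Let $W_X(\alpha)$ be the action of a cycle $X$ of type $R$ with flight lengths in $[a,a']$. It is a polynomial of degree at most two, with coefficients $O(M_0)$. Hence $W_X(\alpha)-C_1M_0|\alpha|^2$ is concave, for a suitable constant $C_1$. Let $\gamma(X)$ be its gradient, which is $O(M_0)$. Put $\Phi_\phi(\alpha)=A(R)-C_1M_0|\alpha|^2$. If $W_X(\alpha)\le A(R)+\delta$, then for all $\alpha'$
\begin{equation}\label{eq:super}
\Phi_\phi(\alpha')\le\Phi_\phi(\alpha)+\delta+\gamma(X)\cdot(\alpha'-\alpha).
\end{equation}

Suppose that the conclusion fails at $(\phi,\alpha)$ for these six points. They are then inner to a gap $(y_0,y_1)$ of a minimal cycle with sorted points $Y=(y_i)$. For each $l\le6$ there is an ordered cycle, with sorted points $X^l=(X^l_i)$ and $X^l_0=\tau_l$, whose action is at most $A(R)+\delta$.

We may assume that $y_i\le X^l_i\le y_{i+1}$ for all $i$. Indeed, $h_{12}<0$ gives
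\[
W_{\max(X,Y)}+W_{\min(X,Y)}\le W_X+W_Y,
\]
and $Y$ is minimal. So replacing $X^l$ by $\max(X^l,Y)$ does not increase its action. The same holds for the minimum with $(y_{i+1})$.

We have
\[
\frac{\partial W_X}{\partial\alpha_l}=\sum_{i=0}^{M-1}\psi(X_i-\tau_l)V_i(X).
\]
Here $V_i=1$ in case (S), and $V_i$ is the sum of the speeds of the two flights at $X_i$ in case (U). Thus $1\le V_i\le C$. Since $\sum_i|X^l_i-y_i|\le T$, we also have $\sum_i|V_i(X^l)-V_i(Y)|\le CT$. For $1\le i<M$, the interval $[y_i,y_{i+1}]$ lies in the region where all six bumps and their derivatives are at most $e^{-Q}$. It follows that
\begin{equation}\label{eq:grad}
\gamma(X^l)-\gamma(Y)=V_0(X^l)\,e_l+O(Te^{-Q}),
\end{equation}
where $e_l$ is the $l$-th coordinate vector.

We have $|\Phi_\phi-\Phi_{\phi'}|\le CM_0T|\phi-\phi'|$. So in \eqref{eq:super} we may replace $\phi$ by a point of a fixed net with $CM_0T/\delta$ elements, at the price of replacing $\delta$ by $2\delta$.

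Fix a point of the net. Divide the parameters $\alpha$ that fail at a nearby $\phi$ into $(CM_0)^6$ classes, according to the cube of side $1/20$ that contains $\gamma(Y)$. Let $\alpha,\alpha'$ be in the same class, with cycles $Y,X^l$ and $Y',X'^l$. Exchanging them if necessary, choose $l$ with $\alpha'_l-\alpha_l=\|\alpha'-\alpha\|_\infty$. Add \eqref{eq:super} for $Y$ at $\alpha$ and for $X'^l$ at $\alpha'$. This gives
\[
\big(\gamma(X'^l)-\gamma(Y)\big)\cdot(\alpha'-\alpha)\le4\delta.
\]
By \eqref{eq:grad}, the left side is at least $\frac12\|\alpha'-\alpha\|_\infty$. So each class has a bounded number of elements.

Summing over the types, the six points and the net, the probability of failure is at most
\[
|\cS|\,Q^6\,\frac{CM_0T}{\delta}\Big(\frac{CM_0\delta}{\varepsilon}\Big)^6\le C\Big(\frac{|\cS|Q}{\varepsilon}\Big)^7M_0^{-1/2}<1.\qedhere
\]
\end{proof}

\section{Applications to quasi-periodic forcing}\label{sec:appl}

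Let $\cX_\lambda$ be the open set of $F\in\cX$ with $|F|<\lambda$, $|\omega\cdot\nabla F|<\lambda$ and, in case (U), $F>1/\lambda$. We say that a level $J$ is \emph{broken} for $F$ if, for some $\theta$, $\delta$ and $\Lambda$, the time $0$ is $(\delta,\Lambda)$-forbidden for $(F(\theta+\omega t),J)$.

\begin{proposition}\label{prop:dense}
Assume \textup{(H)}. Let $\cK$ be a compact interval of levels with $|J|\ge J_0(\lambda)$. The set of $F$ for which all levels in $\cK$ are broken is open and dense in $\cX_\lambda$.
\end{proposition}

\begin{proof}
Openness follows from Lemma \ref{lem:stable} and the compactness of $\cK$.

For density, fix $F_0\in\cX_\lambda$ and a norm: the norm of $\mathcal A_\rho$, or a $C^\iota$ norm with $\iota\ge1$. Constants may now depend on these data and on $\omega$. Put $w(n)=e^{Cn}$ in the analytic case and $w(n)=n^{\iota+d+1}$ in the smooth case. A trigonometric polynomial of degree at most $n$, bounded by $1/w(n)$, has norm $O(1/n)$.

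\emph{Step 1: a periodic family.}
Take $T=T_j$, $p=p_j$ and $\nu=\nu_j$ from (H), with $j$ large. There are $k,k'\in\ZZ^d\setminus\{0\}$ of size $O(T)$ with $k\cdot p=1$ and $k'\cdot p=0$. To see this, let $|p_l|$ be maximal and consider the vectors $p_le_i-p_ie_l$ with $i\ne l$. Take one of them as $k'$, and reduce any solution of $k\cdot p=1$ modulo all of them.

By Cramer's rule there is $\xi\in\RR^d$ of size $O(T)$ with $k\cdot\xi=0$ and $k'\cdot\xi=1$. At the point $\theta=\phi\xi+tp/T$ we have $k\cdot\theta=t/T$ and $k'\cdot\theta=\phi$. The functions
\[
f^0_\phi(t)=F_0(\phi\xi+tp/T),\qquad\phi\in[0,1],
\]
form a family as in Lemma \ref{lem:random}. A perturbation $u_\alpha(t)$ is the restriction of $u_\alpha(Tk\cdot\theta)$, a trigonometric polynomial on $\TT^d$ of degree at most $CTQ^3$. Set
\[
\eta=1/w(CT),\qquad m_0=\lceil(T/\eta)^7\rceil,
\]
and let $\cR$ be the corresponding set of types. All the perturbations below have norm $o(1)$ as $T\to\infty$. In particular, all the functions that occur are admissible.

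\emph{Step 2: the first perturbation.}
Apply Lemma \ref{lem:random} to $f^0_\phi$, with $\cS=\cR$ and
\[
Q_1=10m_0,\qquad\varepsilon_1=\frac1{Q_1w(CTQ_1^3)},\qquad M_1=(m_0^2Q_1/\varepsilon_1)^{15}.
\]
Call the perturbation $u_1$, and put $\delta_1=M_1^{-3/2}$. An ordered cycle of type $r\in\cR$ has a gap of length at least $T/m_0$, and this gap has more than five inner grid points. Hence, for every $\phi$ and every $r\in\cR$, the function $f^0_\phi+u_1$ has $P_r>\delta_1$ at some point. So $P_r\ge\frac34\delta_1$ on an interval $E=E(\phi,r)$ of length $c\delta_1$.

\emph{Step 3: the second perturbation.}
Put
\begin{gather*}
Q_2=\lceil CTm_0^2/\delta_1^2\rceil,\qquad\varepsilon_2=\frac{c\,\delta_1}{m_0Q_2\,w(CTQ_2^3)},\\
K=\lceil(2m_0^2Q_2/\varepsilon_2)^{15}\rceil,\qquad M_2=(K+1)m_0.
\end{gather*}
Apply Lemma \ref{lem:random} to $f^0_\phi+u_1$, with $\cS=\{Kr\pm r^*:r\in\cR\}$ and parameters $Q_2,\varepsilon_2,M_2$. Call the perturbation $u_2$, and let $f_\phi=f_\phi^0+u_1+u_2$. It changes $\min(P_r,1)$ by at most $Cm_0Q_2\varepsilon_2$. So for $f_\phi$ we still have $P_r\ge\delta_1/2$ on $E$.

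Fix $\phi$ and $r=(m,n)\in\cR$, and let $Z^\pm$ be ordered minimal cycles of types $R^\pm$ for $f_\phi$. Their union has type $2Kr$. By subadditivity, its action is at most
\[
A(2r+r^*)+A(2r-r^*)+(2K-4)A(r)\le2KA(r)+Cm.
\]
Lemma \ref{lem:sort} rearranges the union into $2K$ cycles of type $r$. At most $Cm/\delta_1$ of them can meet $E$. So $Z^+\cup Z^-$ has at most $Cm_0^2/\delta_1$ points in $E$, and it misses a subinterval of $E$ of length $c\delta_1^2/m_0^2$.

By the choice of $Q_2$, this subinterval contains eleven grid points that are inner to a gap of $Z^+$ and to a gap of $Z^-$. At one of them, say $\tau$, we have
\[
P_{R^+}(\tau)>M_2^{-3/2},\qquad P_{R^-}(\tau)>M_2^{-3/2},\qquad P_r(\tau)\ge\delta_1/2.
\]
All three bounds exceed $C_0K^{-2}$. Put $\Lambda=C_0m_0^4K^4$, and write $I_\phi(r)$ for the step of $r$ for $f_\phi$. Lemma \ref{lem:key} gives:
\begin{equation}\label{eq:frozen}
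\text{if $r\in\cR$ and $J\in I_\phi(r)$, then $(f_\phi,J)$ has a $(K^{-2},\Lambda)$-forbidden time.}
\end{equation}

\emph{Step 4: the slow modulation.}
In case (U), replacing $f$ by $(1+\sigma)f$, with $\sigma$ constant, multiplies $h$ by $(1+\sigma)^2$. Up to this factor, it has the effect of replacing the level $J$ by $J^\sigma=J(1+\sigma)^{-2}$. In case (S), replacing $f$ by $f+\sigma$ has the effect of replacing $J$ by $J^\sigma=J-\sigma$.

For $(\sigma_1,\sigma_2,\sigma_3)\in[0,\eta]^3$, let $\sigma(\phi)$ be a $1$-periodic trigonometric polynomial of degree at most two and size $O(\eta)$, with $\sigma(0)=0$ and $\sigma(i/4)=\sigma_i$. We claim that the $\sigma_i$ can be chosen so that
\begin{equation}\label{eq:hit}
\text{for each $J\in\cK$ there are $\phi\in[0,1]$ and $r\in\cR$ with }J^{\sigma(\phi)}\in I_\phi(r).
\end{equation}
Suppose that this fails for some $J$. The function $\beta$ depends continuously on $\phi$, so lying strictly above, or strictly below, $I_\phi(r)$ is an open condition. By connectedness, $J^{\sigma(\phi)}$ stays between the same two consecutive steps for all $\phi$. By Lemma \ref{lem:steps}, there is $r\in\cR$ with
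\[
|J^{\sigma(\phi)}-\max I_\phi(r)|\le CT^2/m_0\qquad\text{for all }\phi.
\]
At $\phi=0$ this determines $J$ up to $CT^2/m_0$. At $\phi=1/4,1/2,3/4$ it then confines $(\sigma_1,\sigma_2,\sigma_3)$ to a cube of side $CT^2/m_0$ that depends only on $r$. These cubes have total volume at most $CT^6/m_0<\eta^3$, which proves the claim.

\emph{Step 5: return to the frequency $\omega$.}
Let $F_1(\theta)=F_0(\theta)+(u_1+u_2)(Tk\cdot\theta)$, and define
\[
F=(1+\sigma(k'\cdot\theta))F_1\quad\text{(U)},\qquad F=F_1+\sigma(k'\cdot\theta)\quad\text{(S)}.
\]
Then $F\to F_0$ in the chosen norm as $T\to\infty$.

Let $J\in\cK$. By \eqref{eq:frozen} and \eqref{eq:hit}, there is a phase $\theta=\phi\xi+\tau p/T$ such that $0$ is $(K^{-2}/2,\Lambda)$-forbidden for $(F(\theta+tp/T),J)$. For $|t|\le2\Lambda$, this function differs from $F(\theta+\omega t)$ by at most $C\nu\Lambda$. By Lemma \ref{lem:stable}, the level $J$ is broken as soon as
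\begin{equation}\label{eq:nu}
\nu\le c\,K^{-2}\Lambda^{-2}.
\end{equation}
In the smooth case, all the parameters above and their inverses are bounded by a fixed power of $T$. In the analytic case we have successively
\[
m_0\le e^{CT},\qquad \delta_1^{-1},\,Q_2\le\exp(e^{CT}),\qquad K,\,\Lambda\le\exp\exp(e^{CT}).
\]
In both cases (H) gives \eqref{eq:nu} for large $j$.
\end{proof}

\section{Escaping and diffusive orbits}\label{sec:orbits}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Proposition \ref{prop:dense} to all integers $\lambda\ge2$ and to countably many intervals $\cK$. We get a residual set of functions $F$ such that, whenever $F\in\cX_\lambda$, every level with $|J|\ge J_0(\lambda)$ is broken. Fix such an $F$, such a $\lambda$, and any phase.

Consider a compact interval of these levels. By Lemma \ref{lem:stable} and compactness, there are $\delta$ and $\Lambda$ with the following property: for each $J$ in the interval, the time $0$ is $(\delta,\Lambda)$-forbidden for a non-empty open set of phases. The linear flow on $\TT^d$ is minimal. So, for our fixed phase, each such $J$ has arbitrarily late $(\delta,\Lambda)$-forbidden times.

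We can therefore move between any two of these levels by finitely many jumps. Each jump has size at most $c\delta/\Lambda$, occurs at a time that is forbidden for the current level, and is more than $2\Lambda$ away from $0$ and from the other jumps. Repeating this, we build a step function $J(t)$, $t\ge0$. We may arrange either that $|J(t)|\to\infty$, or that $|J(t)|$ is unbounded and returns to $J_0$ infinitely often. At each jump we give $J$ the larger of its two values, so that the cost is lower semicontinuous.

Minimize the cost with this variable level among chains from $0$ to a large time $L$. By Lemma \ref{lem:flights}, a minimizer exists, and its flights near time $t$ have length comparable to $\ell(J(t))$. By Lemma \ref{lem:stable}, it avoids any given jump time once $L$ is large. At a point where $J$ is locally constant, a minimizer satisfies
\[
h_2(x_{j-1},x_j)+h_1(x_j,x_{j+1})=0.
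\]
Let $L\to\infty$ along a diagonal subsequence. We obtain a solution $(t_n)_{n\ge0}$ of (U) or (S), with $t_n\to\infty$ and $t_{n+1}-t_n$ comparable to $\ell(J(t_n))$.

Thus $v_n$ is comparable to $J(t_n)$ in case (U), and to $|J(t_n)|^{1/2}$ in case (S). In case (U) we have $v_n\ge2\lambda$, so the solution is a true motion. The two choices of $J(t)$ give an escaping motion and an oscillatory one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
The necessity follows from Theorem \ref{th:main}.

For the sufficiency we use the invariant curve theorem of Huang, Li and Liu \cite{HLL}, which gives the following. For each Diophantine frequency vector there are $\iota$ and $\varepsilon>0$ with this property. Consider a smooth map
\[
(\tau,r)\mapsto(\tau+r+f_1,\ r+f_2),\qquad 1\le r\le2,
\]
where $f_1,f_2$ are quasi-periodic in $\tau$ with that frequency and have $C^\iota$ norm at most $\varepsilon$. If every quasi-periodic curve meets its image, then the map has a quasi-periodic invariant curve. It is also shown in \cite{HLL} that exact symplectic twist maps have this intersection property.

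Let $x$ be the position of the ball, and put $\tau=\int_0^tf^{-2}$ and $z=x/f$. The walls become $z=0$ and $z=1$. Between impacts $z''=-q(\tau)z$, where $q=f^3\ddot f$. Since $\omega$ is Diophantine, $F^{-2}=\bar c+\omega\cdot\nabla U$ with $\bar c>0$ constant and $U$ smooth. The map $\theta\mapsto\theta+\bar c^{-1}U(\theta)\omega$ is a diffeomorphism of the torus. Hence $q$ is a smooth quasi-periodic function of $\tau$, with frequency $\omega/\bar c$.

Unfold the reflection at $z=0$ and put $I=z'$. For large $I$ we may use $z\in[-1,1]$ as the independent variable:
\[
d\tau/dz=1/I,\qquad dI/dz=-q(\tau)z/I.
\]
Since $\int_{-1}^1z\,dz=0$, the map between impacts with the moving wall is
\[
\bar\tau=\tau+2/I+O(I^{-3}),\qquad\bar I=I+O(I^{-2}).
\]
The remainders are smooth in the phase and in $1/I$, and the map is exact symplectic in $(\tau,I^2/2)$.

In the variable $r=2N/I$, this map is $(\tau+r/N,r)+O(N^{-3})$ in every $C^\iota$ norm, for $1/2\le r\le3$. Its $N$-th iterate is therefore $(\tau+r,r)+O(N^{-2})$. So, for all large $N$, this iterate has an invariant curve in the region $N\le I\le2N$. One impact changes the speed by a bounded amount, and $N$ impacts near the curve change $I$ by $O(1/N)$. Hence no motion starting far below the curve can get far above it.
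\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tennis}]
For large velocities, the falling ball is described by the Tennis Map (see \cite{maro20})
\[
\bar t=t+\tfrac2gw-\tfrac2gf[t,\bar t],\qquad\bar w=w-2f[t,\bar t]+2\dot f(\bar t).
\]
Here $f[t,\bar t]=(f(\bar t)-f(t))/(\bar t-t)=O(1/w)$.

Let $4F/g$ belong to the residual set of Theorem \ref{th:main} for (S), and let $(t_n,v_n)$ be an escaping solution of (S) with forcing $4f/g$. Choose $S_j\to\infty$ with $\omega S_j\to0$ in $\TT^d$. Launch the ball at time $t_0$ with velocity $\frac g2(S_j+v_0)$. By induction on $n$, as $j\to\infty$, its $n$-th bounce has
\[
\text{time }\ t_n+nS_j+o(1),\qquad\text{velocity }\ \tfrac g2(S_j+v_n)+o(1).
\]
Choose $n$ with $\frac g2(v_n-v_0)>A$, and then take $j$ large.
\end{proof}

\section{Conclusions}\label{sec:concl}

Neither smoothness nor small amplitude prevents Fermi acceleration by a quasi-periodic wall. For $C^\infty$ walls with two frequencies, stability is decided exactly by the Diophantine condition. By \cite{KO20}, the escaping motions found here form a null set for almost every phase.

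Three questions are not settled by our method.
\begin{itemize}
\item For $d\ge3$, our Liouville condition is stronger than the failure of the Diophantine condition. The remaining frequencies would require estimates like those of Section \ref{sec:periodic} for non-periodic forcing.
\item In the analytic case, we do not expect the triple exponential to be optimal.
\item For the falling ball we obtain diffusive motions, but not escaping ones. Step 4 of Proposition \ref{prop:dense} uses a symmetry that shifts the level $J$. A small change of a bounded racket provides such a symmetry only in the high-energy limit (S).
\end{itemize}

\end{document}
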